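# Raising Capacities Can Destroy Percolation in Stable Poisson Graphs

Claude

*Autonomous unpublished manuscript*

## Abstract

Points of a Poisson process in $\mathbb R^d$ have independent capacities, prefer nearer partners, and form the stable many-to-many matching. Deijfen, Häggström and Holroyd asked whether an infinite component survives a stochastic increase in the capacities. We show that it need not when partners must lie within an acceptable distance. There are bounded distributions $\mu$ and $\mu'$, with $\mu'$ dominating $\mu$, such that in every large dimension and for a wide range of acceptable distances, $\mu$ percolates and $\mu'$ does not. With no limit on distance, the percolation probability stays bounded away from zero under $\mu$ and tends to zero with the dimension under $\mu'$. We do not determine whether the latter probability is exactly zero.

## 1 Introduction

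The stable multi-matching carries the model of Gale and Shapley (1962) over to agents who are scattered in space and want several partners. Each agent has a capacity. Pairs are examined in order of distance, and a pair links if both members still have room. The resulting network *percolates* if it has an infinite component.

Deijfen, Häggström and Holroyd (2012, Section 6) asked whether percolation is preserved when the capacity distribution is replaced by one that stochastically dominates it. One would expect so, since agents end up with more links. The analogous statement holds in the configuration model, where the criterion $\mathbb E[D(D-2)]>0$ of Molloy and Reed (1995) is monotone for positive degrees.

We show that higher capacities can instead break the network apart. In our example, most agents have capacity one and a few *hubs* have a large capacity. An ordinary agent leaves the market after one link, so the pool of available partners shrinks quickly. Eventually it consists mostly of hubs, many of which have room for several more links. These hubs form an infinite component.

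Now give some ordinary agents additional capacity, leaving the hubs unchanged. Those agents stay in the pool longer and fill the hubs' slots. Since they seldom connect a hub to anything large, the infinite component disappears.

We should be clear about what this settles. It answers the question in the negative for markets with a finite acceptable distance. It also shows that the percolation probability is not monotone in the unrestricted model. It falls short of the question as literally posed, because we do not exclude an infinite component of very small density that relies on unusually long links.

### 1.1 Related Literature

Deijfen, Häggström and Holroyd (2012) introduced the model. They proved percolation for large capacities when $d\ge2$, and its absence for nontrivial mixtures of capacities one and two. Deijfen, Holroyd and Peres (2011) studied the line. Björklund, Falgas-Ravry and Holmgren (2015) constructed percolating distributions with heavy tails and observed that their infinite components do survive any stochastic increase. A related monotonicity problem, for constant degree constraints on the lattice, appears in Hartarsky and de Lima (2020). Our result does not address that problem.

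We use two established methods. The first is approximation by a tree. Holroyd, Martin and Peres (2020) used it for stable matchings in high dimension, and Ráth, Szőke and Warnke (2024) analyzed the corresponding multitype branching process for degree-constrained random graphs. Lemma 1 is a version of their calculations. The second is the embedding of a branching random walk in high-dimensional space, due to Penrose (1996). Our contributions are the pair of distributions and the proof that the larger one has no infinite component.

### 1.2 Motivating Example

Place eight agents on the line.

| Agent | $a$ | $b$ | $c$ | $h$ | $h'$ | $c'$ | $b'$ | $a'$ |
|---|---|---|---|---|---|---|---|---|
| Position | 0 | 2 | 7 | 10 | 30 | 34 | 41 | 42 |
| Capacity | 1 | 1 | 1 | 2 | 2 | 1 | 1 | 1 |

The links $a'b'$, $ab$, $ch$ and $h'c'$ form first. Only the hubs then have room, so $hh'$ forms.

If $b$ and $b'$ have capacity two, the same four links form first, followed by $bh$ and $h'b'$. There are now more links, but the two halves of the market are disconnected.

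## 2 The Model

Let $\mathcal P$ be a Poisson process of intensity one in $\mathbb R^d$. Its points have independent **capacities** $D_x$ with law $\mu$ on $\{1,\dots,k\}$. The **label** of a pair $x,y$ is the volume of a ball of radius $|x-y|$. We regard labels as times.

A pair is linked at the time of its label unless one of its members is already **saturated**, meaning that it has as many links as its capacity. Call a path **decreasing** if its successive labels decrease. The decision about a pair depends only on the decreasing paths that start with that pair. By the Mecke formula, the expected number of decreasing $j$-step paths from a given point, with labels at most $\lambda$, is

$$\lambda^j/j!. \tag{1}$$

The rule is therefore well defined.

The resulting graph $G(\mu)$ is the stable multi-matching of Deijfen, Häggström and Holroyd. Each $x$ has degree $D_x$, and no two unlinked points both have a link longer than the distance between them.

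Let $G_\lambda(\mu)$ consist of the links with label at most $\lambda$. This is the stable outcome when partners with a larger label are unacceptable. Let $\theta_d(\mu)$ be the probability that a point added at the origin belongs to an infinite component of $G(\mu)$.

## 3 The Effect of Higher Capacities on Percolation

Put $q=0.195$ and $\varepsilon=q^{k-1}$. We compare two distributions:

- Under $\mu$, the capacity is $k$ with probability $\varepsilon$ and is $1$ otherwise.
- Under $\mu'$, $\mathbb P(D>j)=q^j$ for $0\le j<k$, and $D\le k$.

Both assign probability $\varepsilon$ to $k$, and $\mu'$ stochastically dominates $\mu$.

**Theorem 1.** *There are $k$, $\lambda_*$ and $c>0$, independent of $d$, such that:*

1. *For all large $d$, $G_{\lambda_*}(\mu)$ almost surely has an infinite component, and $\theta_d(\mu)\ge c$.*
2. *For all large $d$, $G_{\sqrt d}(\mu')$ almost surely has no infinite component.*
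3. *$\theta_d(\mu')\to0$ as $d\to\infty$.*

Since $G_\lambda$ increases with $\lambda$, we obtain the following.

**Corollary 1.** *For all large $d$ and every $\lambda\in[\lambda_*,\sqrt d]$, the graph $G_\lambda(\mu)$ percolates and $G_\lambda(\mu')$ does not. Moreover, $\theta_d(\mu')<\theta_d(\mu)$.*

The proof rests on six lemmas. The first three compare the distributions on a tree. The others transfer the comparison to $\mathbb R^d$.

### 3.1 The Market on a Tree

Let $T$ be a rooted tree in which the children of each vertex are located at the points of an independent unit Poisson process in $\mathbb R^d$. Only parent–child pairs may link, and capacities are independent as before. The labels of a vertex's children form a unit Poisson process on $(0,\infty)$. Their directions are independent and uniform.

A child with label $s$ makes an **offer** to its parent if it is unsaturated just before time $s$. This depends only on its label and its own subtree.

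Let $N_u$ be Poisson with mean $u$, independent of $D$, and put

$$A(u)=\mathbb P(N_u<D),\qquad B(u)=\mathbb P(N_u<D-1).$$

Then $A'=B-A$. Let $\Lambda$ solve $\Lambda'=A(\Lambda)$ with $\Lambda(0)=0$. Since $A$ is positive and continuous, $\Lambda$ increases to infinity. Write $a=A\circ\Lambda$ and $b=B\circ\Lambda$.

**Lemma 1.** *The offers to a vertex form a Poisson process of intensity $a(s)\,ds$. The root's component is a branching process in which the type of a nonroot member is the label of the link to its parent. A member of type $s$ has at most $k-1$ offspring, with mean measure*

$$\frac{b(s\vee t)\,a(t)}{a(s)}\,dt. \tag{2}$$

*Proof.* Let $\alpha(s)$ be the probability that the root is unsaturated at time $s$. By independent thinning, the offers are Poisson with intensity $\alpha$. The root accepts its first $D$ offers, so $\alpha(s)=A(\int_0^s\alpha)$. Hence $\alpha=a$.

Given the offers to earlier generations, the subtrees of the current members are independent. The subtree of a member of type $s$ is conditioned only on having fewer than $D$ offers before $s$. This event has probability $a(s)$.

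That member accepts its first $D-1$ offers. It both satisfies the conditioning and accepts an offer at $t$ exactly when fewer than $D-1$ other offers precede $s\vee t$. The Mecke formula gives (2). ∎

**Lemma 2.** *Under $\mu'$, we have $a(s)\ge1/(1+s)$ and*

$$\int_0^\infty b(s\vee t)\sqrt{a(t)}\,dt\le\rho\sqrt{a(s)},\qquad \rho=\frac{4q}{1-q}<0.969. \tag{3}$$

*The root's component in $T$ is almost surely finite.*

*Proof.* Since $\mathbb P(D>j+1)\le q\,\mathbb P(D>j)$, we have $b\le qa$. Since $a'=-a(a-b)$, it follows that

$$(1-q)a^2\le -a'\le a^2.$$

The upper bound gives $a(s)\ge1/(1+s)$. The lower bound gives

$$\int_0^s a^{1/2}\le\frac{2a(s)^{-1/2}}{1-q},\qquad \int_s^\infty a^{3/2}\le\frac{2a(s)^{1/2}}{1-q}.$$

The left side of (3) is at most $qa(s)\int_0^sa^{1/2}+q\int_s^\infty a^{3/2}$, which proves (3).

The root's links have mean measure $a(s)^2\,ds$. By (2), the expected number of members in generation $n$ is

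$$\int a(s_1)\prod_{i<n}b(s_i\vee s_{i+1})\,a(s_n)\,ds.$$

Using $a(s_n)\le\sqrt{a(s_n)}$ and (3), this is at most $\rho^{n-1}\int_0^\infty a^{3/2}$. These bounds are summable. ∎

The smaller distribution behaves differently during one interval of time.

**Lemma 3.** *For large $k$, under $\mu$ there is an interval $I=[s_0,\lambda_0]$, with $s_0>0$, such that every member with type in $I$ has on average at least $1.05$ offspring with type in $I$.*

*Proof.* Let $I=\Lambda^{-1}(J)$, where $J=[1.9k,\,1.9k+7]$. Write $e_j(u)=\sum_{i\le j}u^i/i!$. Then

$$A(u)=e^{-u}\bigl(1-\varepsilon+\varepsilon e_{k-1}(u)\bigr),\qquad B(u)=\varepsilon e^{-u}e_{k-2}(u).$$

As $k\to\infty$, uniformly on $J$ and for $j\in\{k-2,k-1\}$,

$$e_j(u)\sim\frac{u^j}{j!}\cdot\frac1{1-1/1.9}.$$

Also $1.9\,qe>1.007$, so Stirling's formula gives $\varepsilon e_{k-1}(u)\to\infty$. Thus $B/A\to\gamma:=10/19$ and $A'/A\to-(1-\gamma)$ uniformly on $J$.

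Consider a member of type $s$ with $u=\Lambda(s)=1.9k+x$. By (2), its mean number of offspring in $I$ is

$$\int_J\frac{B(u\vee v)}{A(u)}\,dv\ \longrightarrow\ \gamma x+\frac{\gamma}{1-\gamma}\bigl(1-e^{-(1-\gamma)(7-x)}\bigr),$$

uniformly for $x\in[0,7]$. The limit is nondecreasing in $x$. Its value at zero is $\frac{10}{9}(1-e^{-63/19})>1.07$. ∎

We fix such a $k$ and put $\lambda_*=\lambda_0+1$.

### 3.2 From the Tree to High Dimensions

Let $1\le\lambda\le\sqrt d$, and let $r$ be the radius of a ball of volume $\lambda$. Put

$$K=\lfloor e^{d^{3/4}}\rfloor,\qquad \delta=e^{-d^{3/4}/2}.$$

We reveal $\mathcal P$ gradually. A point is **known** if it was added by hand or has already been found. To **open** a known point $v$, we reveal its capacity and expose the ball $B(v,r)$ outward from $v$. The new points found there are its children. Outside the exposed region, $\mathcal P$ remains conditionally Poisson. The capacities of unopened points remain independent.

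An **exploration** from an unopened known point $x$ has a depth $R$ and a cutoff $\lambda'\le\lambda$. It opens $x$. Then, breadth first, it opens each point in generations $1,\dots,R-1$ whose label to its parent is at most $\lambda'$. It **aborts** immediately on finding a point that is

- within $r/4$ of its parent,
- within $r$ of a known point other than its parent, or
- the $(K+1)$st point it has found.

If it does not abort, each opened point other than $x$ has no points within distance $r$ except its parent and its children.

**Lemma 4.** *Let $d$ be large and $R\le d^{2/3}$. Suppose that all other known points are at least $r/4$ from $x$, and that at most $d^3K$ known points are within $(R+1)r$ of $x$. Conditionally on the past, the exploration can be coupled with $T$ so that, except with probability $\delta$, it does not abort and finds exactly the corresponding part of $T$.*

*Proof.* Use the children in $T$ to supply the Poisson points in each newly exposed region. The expected number of vertices in generations $1,\dots,R$, using labels at most $\lambda$, is at most $R\lambda^R$. So the size limit is exceeded with probability at most $R\lambda^R/K$.

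Any other failure requires a child of an opened point $v$ to lie within $r/4$ of $v$, or within $r$ of a known point $w\ne v$. This includes children in a region that was already exposed.

Until a failure occurs, all such $w$ satisfy $|v-w|\ge r/4$. Then $B(v,r)\cap B(w,r)$ lies in a ball of radius $r\sqrt{63/64}$, so its volume is at most $\lambda e^{-d/128}$. The total failure probability is at most

$$R\lambda^R/K+(K+1)(d^3K+K+2)\lambda e^{-d/128}\le\delta.\qquad∎$$

We first use explorations to rule out long paths under the larger distribution.

**Lemma 5.** *Let $\lambda=\sqrt d$ and $n=d^2$. For large $d$, the expected number of self-avoiding $n$-edge paths in $G_\lambda(\mu')$ starting at an added point is at most $0.98^n$.*

*Proof.* By the Mecke formula, the expectation is $\int p(x_1,\dots,x_n)\,dx$. Here $x_0=0$, the consecutive labels $s_1,\dots,s_n$ are at most $\lambda$, and $p$ is the probability that the path is present after $x_0,\dots,x_n$ are added to $\mathcal P$. The domain has measure $\lambda^n$.

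Put $m=\lceil d^{3/2}\rceil$. Call an index $i$ *crowded* if $|x_i-x_j|<r/2$ for some $j\ne i$. If more than $2m$ indices are crowded, then at least $m$ are close to an earlier point, or at least $m$ are close to a later one. Reversing the path interchanges these cases. Such sequences therefore have measure at most

$$2^{n+2}\lambda^n(n2^{-d})^m\le e^{-n}.$$

Fix a sequence with at most $2m$ crowded indices, and declare its points known. Go through $i=1,\dots,n-1$. Skip $i$ if it is crowded, or if a previously found point is at distance less than $r/4$ from $x_i$. Otherwise explore from $x_i$, with depth $R=\lfloor d^{2/3}\rfloor$ and cutoff $\lambda$. Lemma 4 applies to each exploration.

Only the last point of an aborted exploration can cause a skip, and it causes at most one uncrowded index to be skipped. More than $m$ explorations abort with probability at most $2^n\delta^m$. Outside that event, at most $3m$ indices are skipped.

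Say that the exploration from $x_i$ *refutes* the path if

- it does not abort,
- its tree has no decreasing $R$-step path from $x_i$, and
- in this tree, $x_i$ receives at least $D_{x_i}-1$ offers before $s_i\vee s_{i+1}$.

The first two conditions ensure that the offering children are also unsaturated in the actual market at the times of their offers. Indeed, all the decreasing paths that determine this stay among the opened points of their subtrees.

If the path were present, $x_i$ would be unsaturated until $s_i\vee s_{i+1}$ and would accept all these offers. With the two path edges, this would exceed its capacity. So a refuted path is absent.

By (1) and Lemmas 1 and 4, the conditional probability that the exploration does not refute the path is at most

$$b(s_i\vee s_{i+1})+\lambda^R/R!+\delta\ \le\ \beta_i:=b(s_i\vee s_{i+1})+1/d.$$

Consequently, the product over explored indices of $\mathbf 1\{\text{no refutation at }i\}/\beta_i$ has expectation at most one. Since every $\beta_i\ge1/d$, Markov's inequality gives

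$$p\le d^{3m}\prod_{i=1}^{n-1}\beta_i+2^n\delta^m. \tag{4}$$

By Lemma 2, for $s\le\lambda$ and large $d$,

$$\int_0^\lambda\Bigl(b(s\vee t)+\frac1d\Bigr)\sqrt{a(t)}\,dt\le\Bigl(\rho+\frac{\lambda\sqrt{1+\lambda}}d\Bigr)\sqrt{a(s)}\le0.97\sqrt{a(s)}.$$

Insert $1\le\sqrt{1+\lambda}\sqrt{a(s_n)}$ and integrate the labels in reverse order. This gives

$$\int\prod_i\beta_i\,ds\le\lambda\sqrt{1+\lambda}\;0.97^{n-1}.$$

Finally, $d^{3m}=e^{o(n)}$ and $(2\lambda)^n\delta^m\le e^{-n}$. Integrating (4) proves the lemma. ∎

For the smaller distribution, we show that an exploration can supply many starting points for further explorations. Take

$$\lambda=\lambda_*,\qquad n=\lceil(\log d)^2\rceil,\qquad R=2n,$$

and use cutoff $\lambda_0$. Call labels in $(0,\lambda_0]$ **early** and labels in $(\lambda_0,\lambda_*]$ **late**. Define

$$\Phi(x)=\frac{\sqrt{d/n}}r\,(x^{(1)},x^{(2)}),\qquad S_z=z+[0,1)^2\quad(z\in\mathbb Z^2),$$

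where $x^{(1)},x^{(2)}$ are the first two coordinates of $x$.

Consider a generation-$n$ vertex that is joined to the root by early links, is unsaturated at $\lambda_0$, and has exactly one late child. We call that child a **seed**. Seeds are not opened by the exploration that finds them.

An exploration from $x$ with target $S_z$ **succeeds** if it does not abort and the following hold in its tree:

- (i) The root is unsaturated at $\lambda_0$ and has no late child.
- (ii) Among vertices reached by early edges, no decreasing path of $n$ early steps starts in generations $0,\dots,n$.
- (iii) At least $4d$ seeds have their $\Phi$-image in $S_z$.

**Lemma 6.** *There is $c_0>0$ with the following property for all large $d$. Under $\mu$ and the hypotheses of Lemma 4, if $\Phi(x)$ lies in $S_z$ or an adjacent square, then the exploration succeeds with conditional probability at least $c_0$.*

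*Proof.* By Lemma 4, it suffices to work in $T$. All constants below are independent of $d$.

With a fixed positive probability, the root has capacity $k$, no late child, and exactly one early offer, whose label lies in $I$. This implies (i). Condition on this event.

Retain only descendants in the root's component whose successive types lie in $I$. By Lemma 3, we can thin them further so that each has mean offspring exactly $1.05$. Their generation sizes satisfy

$$Z_1=1,\qquad \mathbb E[Z_{j+1}\mid\text{past}]=1.05Z_j,\qquad \operatorname{Var}(Z_{j+1}\mid\text{past})\le k^2Z_j.$$

Hence $\mathbb EZ_n=1.05^{n-1}$ and $\mathbb EZ_n^2\le C\,1.05^{2n}$.

A member of generation $n$ has capacity $k$, no early offer, and exactly one late child with conditional probability at least $\varepsilon e^{-\Lambda(\lambda_0)-1}$. That child is a seed.

Given the labels and capacities, the displacement of this seed from the root is a sum of $n+1$ independent steps with uniform directions. Their lengths lie between $(s_0/\lambda_*)^{1/d}r$ and $r$. The first two coordinates of each step, multiplied by $\sqrt d/r$, have mean zero, covariance tending to the identity, and bounded fourth moments. By Lyapunov's central limit theorem, the seed lands in the target with probability bounded below.

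Let $Y\le Z_n$ count these seeds. Then $\mathbb EY\ge c'\,1.05^n$ and $\mathbb EY^2\le C\,1.05^{2n}$. Since $1.05^n/d\to\infty$, the Paley–Zygmund inequality bounds the probability of (iii) below.

It remains to consider (ii). A path in a tree goes toward the root and then away from it. Sum over its starting generation and its number of upward steps, and note that $n$ independent labels are decreasing with probability $1/n!$. This shows that (ii) fails with unconditional probability at most $(n+1)^2\lambda_*^{2n}/n!$, which tends to zero. ∎

### 3.3 Proof of Theorem 1

*Part 1.* We use the parameters of Lemma 6. Suppose that we explore from a seed $y$ whose only known point within distance $r$ is its parent $v$.

The pair $vy$ is late, so it does not affect events up to time $\lambda_0$. If the exploration succeeds, (ii) ensures that the early links at its vertices in generations $0,\dots,n$ are the same as in the actual market. Both $v$ and $y$ are then unsaturated at $\lambda_0$, and $vy$ is the only late pair at either point. So $vy\in G_{\lambda_*}$. Successive successful explorations therefore build a connected subgraph.

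A *move* carries a stock of seeds from one square to an adjacent square. It makes up to $d$ explorations from distinct unused seeds, stopping at the first success. It fails if an exploration aborts or none succeeds. Provided the hypotheses of Lemma 4 hold, its conditional failure probability is at most $(1-c_0)^d+d\delta$.

Begin with an exploration from the origin with target $S_0$. If it succeeds, *activate* the site $0\in\mathbb Z^2$. Each activated site $w$ holds $4d$ seeds in $S_{dw}$. Process sites in their order of activation.

To process $w$, make $d$ moves from $S_{dw}$ to $S_{dw'}$ for each neighbor $w'$ that is not yet activated. If all moves succeed, declare $w$ open and activate those neighbors. At the first failure, stop and declare $w$ closed.

We check the required hypotheses. Every point found has its $\Phi$-image within $2\sqrt{nd}+2=o(d)$ of the segment being traversed. Thus only boundedly many sites contribute known points near a given seed. Each contributes at most $4d^2(K+1)$ points, so the bound $d^3K$ holds.

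When a seed is found, it is at least $r/4$ from its parent and more than $r$ from every other known point. Only an aborted exploration can later find a point within $r$ of it. An abort ends the processing of the current site. Seeds waiting at other activated sites are unaffected, because we never move toward such a site. Their $\Phi$-distance from the points found is at least $d/2$, so their actual distance exceeds $r$.

Each processed site is therefore open with conditional probability at least

$$1-4d\bigl((1-c_0)^d+d\delta\bigr),$$

which tends to one. A sequential exploration in which each site is open with conditional probability at least $p$ dominates the exploration of independent site percolation with parameter $p$ (Grimmett and Marstrand, 1990). For large $d$, it continues forever with probability at least $1/2$.

The origin thus lies in an infinite component of $G_{\lambda_*}(\mu)$ with probability at least $c=c_0/2$. Ergodicity gives the almost sure statement.

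*Part 2.* Let $\lambda=\sqrt d$ and $n=d^2$. Then $r\le\sqrt d$. Tile $\mathbb R^d$ by cubes of side $r$, indexed by $\mathbb Z^d$. For a cube $Q$, let $Q^+$ be its enlargement by $nr$ on every side. Call $Q$ *bad* if either

- a decreasing $n$-step path with labels at most $\lambda$ starts in $Q^+$, or
- a self-avoiding $n$-edge path of $G_\lambda(\mu')$ starts in $Q$.

By (1) and Lemma 5, for large $d$,

$$\mathbb P(Q\text{ is bad})\le((2n+1)r)^d\lambda^n/n!+r^d\,0.98^n\le0.99^n.$$

The first event depends only on the marked points in the enlargement of $Q$ by $2nr$. When it fails, those points also determine the second event. Hence cubes whose indices are pairwise more than $5n$ apart in the supremum norm are bad independently.

An infinite component contains an infinite self-avoiding path, and every cube on that path is bad. Start with any such cube. Repeatedly choose the cube entered just after the path's last visit to the cubes within index distance $5n$ of the current one. The chosen cubes are pairwise more than $5n$ apart, and consecutive ones are exactly $5n+1$ apart.

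From a fixed cube, the probability of such a sequence with $j$ further bad cubes is at most

$$\bigl((10n+3)^d\,0.99^n\bigr)^j.$$

For large $d$, this tends to zero as $j\to\infty$. There is no infinite component.

*Part 3.* By Lemma 2, the root's component in $T$ is almost surely finite. Each of its members eventually becomes saturated, since $\Lambda(s)\to\infty$.

Given $\eta>0$, we can therefore choose fixed $\lambda$ and $R$ so that the following holds with probability at least $1-\eta$. The component is finite, all its members are saturated by time $\lambda$, and all decreasing paths from them with labels at most $\lambda$ stay in generations below $R$.

Explore from the origin with depth $R$ and cutoff $\lambda$. If this event occurs and the coupling of Lemma 4 holds, the origin has the same finite component in $G(\mu')$. Thus $\limsup_d\theta_d(\mu')\le\eta$. Since $\eta$ is arbitrary, the proof is complete. ∎

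## 4 Conclusion

Stochastic dominance of capacities does not order stable networks by their connectivity. Capacity given to ordinary agents can use up the slots through which hubs would have reached one another. With a finite acceptable distance, this can eliminate the infinite component. Without one, it can make the percolation probability arbitrarily small.

Two cases remain. The first is whether $G(\mu')$ has no infinite component at all. By Theorem 1, such a component would have vanishing density and would need links with labels above $\sqrt d$. The second is whether monotonicity also fails in low dimensions, where the tree approximation is unavailable.
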